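# Exponential decay of Bergman kernels does not imply analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zelditch conjectured that the Bergman kernels of the powers of a positive line bundle decay exponentially off the diagonal only if the metric is real analytic. We disprove this on every polarized manifold, even under the stronger hypothesis of a Gaussian bound. We characterize the compact sets on which analyticity can always be dropped: they are the totally disconnected ones. We also determine the generic decay rate, and show that the upper bounds of Christ for $C^m$ metrics and of Hezari and Xu for Gevrey metrics are sharp.

## 1. Introduction

Let $L$ be an ample line bundle on a compact connected complex manifold $X$ of dimension $n\ge1$. A *metric* is a positively curved Hermitian metric $h$ on $L$, smooth unless stated otherwise. Locally $h=e^{-\phi}$ and $\omega_h=\frac i2\partial\bar\partial\phi$. The volume form $dV$ is either $\omega_h^n/n!$ or a fixed real analytic volume form. All results hold for both conventions.

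Let $B_k$ be the kernel of the orthogonal projection $\Pi:L^2(X,L^k)\to H^0(X,L^k)$, and let $d$ be a Riemannian distance. Consider two properties.

- **(Exp)** For each $\delta>0$ there are $C,c>0$ such that $|B_k(x,y)|\le Ce^{-ck}$ whenever $d(x,y)\ge\delta$.
- **(Gauss)** There are $C,c>0$ such that $|B_k(x,y)|\le Ck^ne^{-ck\,d(x,y)^2}$ for all $x,y,k$.

### Previous results

Analytic metrics satisfy (Gauss), and hence (Exp); see [HX]. For less regular metrics, the best general bounds at a fixed distance from the diagonal are:

| Regularity | Upper bound | Source |
|---|---|---|
| Gevrey of order $s>1$ | $\exp(-ck^{s/(2s-1)})$ | Hezari–Xu [HX] |
| $C^\infty$ | $\exp(-A\sqrt{k\log k})$ for every $A$ | Christ [C2] |
| $C^m$, $m$ large | $\exp(-c\sqrt{mk\log k})$ | Christ [C2] |

Christ [C1] showed by special examples that the $C^\infty$ bound is optimal. In [C2] he asks whether the dependence on $m$ is optimal, and records Zelditch's question of which behavior is typical.

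**Zelditch's conjecture**, stated in [C3], is that (Exp) holds only for real analytic metrics; see also the problem posed in [Z]. Christ [C3] proved the conjecture for potentials on $\mathbb C^n$ that depend only on $\operatorname{Re}z$. To my knowledge, the general case has remained open.

### New results

**Theorem A.** *For a compact set $E\subset X$ the following are equivalent.*

1. *$E$ is totally disconnected.*
2. *Every smooth metric that is real analytic on $X\setminus E$ satisfies (Exp).*

Call $\varepsilon\in(0,\delta/100]$ *admissible for $\delta$* if every finite chain in $E$ with steps at most $5\varepsilon$ has diameter at most $\delta/4$. A totally disconnected compact set splits into finitely many disjoint compact pieces of diameter at most $\delta/4$, so an admissible $\varepsilon$ exists. The set is *uniformly disconnected* [DS] if, for some $\kappa>0$, the number $\kappa\delta$ is admissible for every $\delta$.

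**Theorem B.** *Let $E\subset X$ be nonempty, compact and totally disconnected. There is a $C^\infty$-dense set of metrics that are analytic on $X\setminus E$, belong to no Gevrey class near any point of $E$, and satisfy (Exp). If $E$ is uniformly disconnected, they can be chosen to satisfy (Gauss).*

Thus Zelditch's conjecture fails on every $(X,L)$. Taking for $E$ suitable Cantor sets, we see that under (Exp) the non-analytic locus can have volume arbitrarily close to that of $X$. Under (Gauss) it can have Hausdorff dimension arbitrarily close to $2n$. By Theorem A, an explicit counterexample on $\mathbb P^n$ is
$$\phi=\log(1+|z|^2)+t\,e^{-1/|z|^2},\qquad t>0\text{ small}.$$
There is no conflict with [C3], where the non-analytic locus is a union of real $n$-planes.

Say that $h$ *attains the rate* $a_k$ if, for all nonempty open $U,V\subset X$,
$$\sup_{U\times V}|B_k|>e^{-a_k}\quad\text{for infinitely many }k.$$
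Fix an analytic metric $h_*$ and $\Gamma>1$. Let $\mathcal P$ denote the metrics with $\Gamma^{-1}\omega_{h_*}<\omega_h<\Gamma\omega_{h_*}$. A Banach space $\mathcal G^s$ of Gevrey functions of order $s$ is defined in Section 5.

**Theorem C.**

(a) *For any sequence $A_k\to\infty$, a residual set of smooth metrics attains the rate $A_k\sqrt{k\log k}$.*

(b) *There is $C$ such that, for every integer $m\ge2$, a residual set of $C^m$ metrics in $\mathcal P$ attains the rate $C\sqrt{mk\log k}$.*

(c) *For each $s>1$ there is $C_s$ such that a residual set of the metrics $h_*e^{-\beta}\in\mathcal P$, $\beta\in\mathcal G^s$, attains the rate $C_sk^{s/(2s-1)}$.*

So all three bounds in the table are sharp, up to constants, on every $(X,L)$. Parts (a) and (b) answer the two questions from [C2], with "typical" understood in the sense of Baire.

### Method

The proof of our local estimate resembles the argument of Cordero, Nicola and Rodino [CNR] for exponential sparsity of Gabor matrices. They test an operator on wave packets and expand its phase at the center of the packet. The linear term locates the packet, and the decay of the packet absorbs the second-order remainder. Analytic bounds on that remainder then give exponential decay without any symbolic calculus.

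In Section 3 we test $\Pi$ on wave packets. Where they use repeated integrations by parts, we use a contour shift, in the manner of [Sj], and we pass from local to global kernels as in [BBS]. The resulting estimate is local and scale invariant. We can therefore use it on a thin barrier separating two points, whatever happens on either side.

For the lower bounds we place small scatterers along a path. This is suggested by Shklovskii's picture of sub-barrier scattering in a strong magnetic field.

## 2. Preliminaries

Fix a finite holomorphic atlas and a real analytic embedding $X\subset\mathbb R^M$. Kodaira's theorem supplies both this embedding and $h_*$. By polynomial approximation, analytic metrics are dense in $C^\infty$ and in each $C^m$. Write $\mathbb B(p,r)$ for the ball of radius $r$ about $p$.

Choose a unit vector in each fiber of $L^k$, so that values of sections become numbers. Let $e_y$ be the holomorphic section with $\langle u,e_y\rangle=(\Pi u)(y)$. Then $|e_y(x)|=|B_k(x,y)|$.

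We use two standard facts about smooth metrics [BBS, MM]. First, if $u$ is holomorphic on $\mathbb B(y,k^{-1/2})$, then
$$|u(y)|^2\le Ck^n\int_{\mathbb B(y,k^{-1/2})}|u|^2\,dV.\tag{1}$$
In particular $|B_k|\le Ck^n$. Second, Hörmander's estimate gives $\|u-\Pi u\|_2\le Ck^{-1/2}\|\bar\partial u\|_2$ for smooth $u$ and $k\ge k_0$. Hence, if $u$ is smooth on $X$ and holomorphic on $\mathbb B(y,k^{-1/2})$,
$$|(\Pi u-u)(y)|\le Ck^{(n-1)/2}\|\bar\partial u\|_2.\tag{2}$$

Write $w\cdot\theta=\sum w_j\theta_j$, and $dw$ for Lebesgue measure. An *$\eta$-chart of scale $r$ at $p$* consists of holomorphic coordinates $\{|w|<4\}$ centered at $p$ and a holomorphic frame of $L$, such that
$$\phi=r^2\psi(w,\bar w),\qquad dV=v\,\mu(w,\bar w)\,dw.$$
Here $v>0$ is constant, $\psi$ and $\mu$ are holomorphic for $|w|,|\theta|<4$, and
$$|\psi(w,\theta)-w\cdot\theta|\le\eta,\qquad|\mu(w,\theta)-1|\le\eta.$$

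**Lemma 1.** *In a chart of the atlas translated to $p$, suppose $\phi(z)=\Psi(z,\bar z)$, where $\Psi$ is holomorphic for $|z|,|\theta|<\ell\le1$ and its derivatives of order at most three are bounded by $M_0$. Then there is an $\eta$-chart at $p$ of every scale $r\le c\ell$, where $c=c(h,M_0,\eta)$. In it, $d(w,w')\asymp r|w-w'|$ and $v\asymp r^{2n}$, uniformly in $p$ and $r$.*

*Proof.* A change of frame replaces $\Psi$ by
$$\Psi(z,\theta)-\Psi(z,0)-\Psi(0,\theta)+\Psi(0,0).\tag{3}$$
After a linear change of coordinates, its quadratic part is $z\cdot\theta$. Put $z=rw$. Taylor's formula gives $\psi=w\cdot\theta+O(r)$. The density of $dV$ extends as $\det(\partial_z\partial_\theta\Psi)$, or as a fixed holomorphic function. In both cases it has bounded first derivatives, so $\mu=1+O(r)$. ∎

All $\eta$-charts below are obtained in this way.

## 3. The wave packet estimate

In an $\eta$-chart put $\lambda=kr^2$ and $\varphi(w)=\psi(w,\bar w)$. Fix $\chi\in C_c^\infty(\{|w|<3\})$ with $0\le\chi\le1$ and $\chi=1$ for $|w|\le2$. The wave packet centered at $z$, for $|z|\le1$, is $\chi g_z$, where $g_z(w)=e^{\lambda\psi(w,\bar z)}$. Testing against these packets gives the operator
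$$Tf(z)=\Big(\frac\lambda\pi\Big)^n\int\chi(w)f(w)\,e^{\lambda(\psi(z,\bar w)-\psi(w,\bar w))}\mu(w,\bar w)\,dw.$$
For a real function $\Phi$, set $\|f\|_\Phi=\sup_{|w|\le3}|f|e^{-\lambda\Phi}$.

**Lemma 2.** *There are $\eta_0,\lambda_0>0$, depending only on $n$, with the following property. Suppose $\eta\le\eta_0$, $\lambda\ge\lambda_0$ and $\|\Phi-\frac12|w|^2\|_{C^2(|w|\le3)}\le\eta_0$. Then every holomorphic $f$ on the chart satisfies*
$$|Tf(z)-f(z)|\le\tfrac1{10}\|f\|_\Phi\,e^{\lambda\Phi(z)},\qquad|z|\le1.$$

*Proof.* Fix $z$ and normalize $\|f\|_\Phi e^{\lambda\Phi(z)}=1$. Put $\xi=2\partial\Phi(z)=\bar z+O(\eta_0)$. Cauchy's estimates and the contraction principle give $a\in\mathbb C^n$ with
$$\partial_w\psi(z,\bar z+a)=\xi,\qquad|a|\le C\eta_0.$$
Define
$$J(w,\theta)=f(w)e^{\lambda(\psi(z,\theta)-\psi(w,\theta))}\mu(w,\theta),\qquad I(t)=\Big(\frac\lambda\pi\Big)^n\int\chi(w)J(w,\bar w+ta)\,dw.$$
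Then $I(0)=Tf(z)$. For $0\le t\le1$, $|w|\le3$ and $|w-z|\ge1$,
$$|J(w,\bar w+ta)|\le2e^{\lambda(-|w-z|^2/2+C\eta_0)}\le2e^{-\lambda/4}.\tag{4}$$
Since $J$ is holomorphic, $\partial_t$ acts on $J(w,\bar w+ta)$ as $a\cdot\partial_{\bar w}$. Integration by parts moves this derivative onto $\chi$. So (4) gives $|I(1)-I(0)|\le C\lambda^ne^{-\lambda/4}$. The region $|w-z|\ge1$ contributes an error of the same size to $I(1)$.

Now let $w=z+u$ with $|u|\le1$. By the choice of $a$,
$$\psi(z,\bar w+a)-\psi(w,\bar w+a)=-u\cdot\int_0^1\partial_w\psi(z+tu,\bar z+a+\bar u)\,dt=-u\cdot\xi-|u|^2+Q(u),$$
with $|Q(u)|\le C\eta_0|u|^2$. The holomorphic function $f_0(u)=f(z+u)e^{-\lambda u\cdot\xi}$ satisfies $|f_0(u)|\le e^{\lambda(1/2+C\eta_0)|u|^2}$, by Taylor's formula for $\Phi$. The remaining part of $I(1)$ is
$$\Big(\frac\lambda\pi\Big)^n\int_{|u|\le1}f_0(u)\,e^{-\lambda|u|^2}e^{\lambda Q(u)}\mu\,du.$$
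We have $|e^{\lambda Q}\mu-1|\le C\eta_0(1+\lambda|u|^2)e^{C\eta_0\lambda|u|^2}$, and the Gaussian absorbs this growth. Thus replacing $e^{\lambda Q}\mu$ by $1$ costs $O(\eta_0)$. By the mean value property, the resulting integral is $f(z)+O(e^{-\lambda/2})$. The total error is $O(\eta_0+\lambda^ne^{-\lambda/4})$. ∎

Versions of the next lemma are known: compare [C2] for (a) and [RSV, D] for (b). We include a proof because uniformity in the scale is essential.

**Lemma 3.** *There are $\eta,c>0$ such that the following hold in an $\eta$-chart of scale $r$ at $p$, whenever $k\ge k_0$ and $\lambda=kr^2$ is large. All constants are independent of $p$ and $r$.*

(a) *If $y$ lies outside the chart, then $|B_k(p,y)|\le Ck^ne^{-c\lambda}$.*

(b) *For $|x|,|y|\le\eta$, the Bergman kernel written in the frame is*
$$K(x,y)=v^{-1}(\lambda/\pi)^ne^{\lambda\psi(x,\bar y)}b(x,y),\qquad|b-1|\le\tfrac12.$$

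*Proof.* Choose $\tau>0$ small relative to $\eta_0$, and then $\eta$ small relative to $\tau$. Regard $\chi g_z$ as a section of $L^k$. The pointwise norm of $g_z$ is $e^{\lambda(\varphi(z)/2-|w-z|^2/2+O(\eta))}$, so
$$\|\bar\partial(\chi g_z)\|_2\le Cr^{n-1}e^{-\lambda/4}e^{\lambda\varphi(z)/2}.$$
If $y$ is outside the chart, or if $|y|\le1$, then (2) gives, for large $\lambda$,
$$|(\Pi-I)(\chi g_z)(y)|\le e^{-\lambda/5}e^{\lambda\varphi(z)/2}.\tag{5}$$

(a) Let $f$ represent $v(\pi/\lambda)^ne_y$ in the frame. Since $v\lambda^{-n}\asymp k^{-n}$, we have $|f|\le Ce^{\lambda\varphi/2}$. Also $Tf(z)=\langle e_y,\chi g_z\rangle$, which is bounded by the right side of (5).

Take $\Phi=\varphi/2+\tau(|w|^2-1)$. For $1\le|w|\le3$ we have $|f|e^{-\lambda\Phi}\le C$. For $|w|\le1$, Lemma 2 gives
$$|f|e^{-\lambda\Phi}\le\tfrac1{10}\|f\|_\Phi+e^{(\tau-1/5)\lambda}.$$
Hence $\|f\|_\Phi\le C$. Evaluating at $w=0$ proves (a) with $c=\tau$.

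(b) Let $f=v(\pi/\lambda)^nK(\cdot,y)$, so that $|f|\le Ce^{\lambda(\varphi+\varphi(y))/2}$. By (5),
$$|Tf(z)-g_y(z)|\le e^{-\lambda/5}e^{\lambda(\varphi(z)+\varphi(y))/2}.$$
Take
$$\Phi(w)=\operatorname{Re}\psi(w,\bar y)+(\tfrac12+\tau)|w-x|^2=\tfrac12(\varphi(w)+\varphi(y))+\tau|w|^2+O(\eta).$$
For large $\lambda$ we have $|f|e^{-\lambda\Phi}\le1$ on $1\le|w|\le3$. On $|w|\le1$, Lemma 2 gives
$$|f-g_y|e^{-\lambda\Phi}\le\tfrac1{10}\|f\|_\Phi+\tfrac1{10}.$$
Since $\|g_y\|_\Phi=1$, it follows that $\|f\|_\Phi\le2$. Now evaluate at $w=x$, where $e^{\lambda\Phi}=|g_y|$. ∎

From now on $\eta$ is fixed as in Lemma 3.

## 4. Barriers and the counterexamples

**Lemma 4.** *Let $h$ be any smooth metric. Suppose $d(x,y)\ge\delta$, $\varepsilon$ is admissible for $\delta$, and $k\ge\max(k_0,\varepsilon^{-2})$. Then*
$$\big(k^{-n}|B_k(x,y)|\big)^2\le C\,\frac\delta\varepsilon\,(k\delta^2)^{(n-1)/2}\sup_{d(p,E\cup\{y\})\ge\varepsilon}k^{-n}|B_k(p,y)|.$$

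*Proof.* Put $E'=E\cup\{x,y\}$. Let $Y$ be the set of points reachable from $x$ by chains in $E'$ with steps at most $5\varepsilon$. Such a chain with all intermediate points in $E$ ends within $\delta/4+10\varepsilon<\delta/2$ of $x$. Hence $y\notin Y$ and $Y\subset\mathbb B(x,\delta/2)$. Moreover $d(Y,E'\setminus Y)\ge5\varepsilon$.

Choose a smooth $\sigma:X\to[0,1]$ equal to $1$ on the $2\varepsilon$-neighborhood of $Y$ and to $0$ outside its $3\varepsilon$-neighborhood, with $|d\sigma|\le C/\varepsilon$. The support of $d\sigma$ lies in $\mathbb B(x,\delta)$, at distance at least $\varepsilon$ from $E'$. In particular $\|\bar\partial\sigma\|_2\le C\delta^n/\varepsilon$.

Apply (1) at $x$. Then apply (2) to $\sigma e_y$, which vanishes on $\mathbb B(y,\varepsilon)$:
$$|e_y(x)|^2\le Ck^n\langle\sigma e_y,e_y\rangle=Ck^n\,\Pi(\sigma e_y)(y)\le Ck^{n+(n-1)/2}\|e_y\bar\partial\sigma\|_2.$$
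This is the claim. ∎

**Proof of Theorem A, (1)⇒(2).** Fix $\delta$ and an admissible $\varepsilon$. By compactness and Lemma 1, all points $p$ with $d(p,E)\ge\varepsilon$ have $\eta$-charts of a common scale $r$, contained in $\mathbb B(p,\varepsilon)$. By Lemma 3(a), the supremum in Lemma 4 is $O(e^{-ckr^2})$. This gives (Exp). ∎

**Proof of Theorem B.** Let $F(t)=\exp(-(\log t)^2)$ and $F(0)=0$. On $\operatorname{Re}t>0$ we have $|F(t)|\le Ce^{-(\log|t|)^2}$. By Cauchy's estimates, each derivative of $F$ is bounded on the sector $|\arg t|\le\pi/4$ and tends to zero at its vertex.

Take a dense sequence $(q_j)$ in $E$, with repetitions allowed. For real $a\in\ell^1$ put
$$\beta_a(x)=\sum_ja_jF(|x-q_j|^2),$$
using the norm of $\mathbb R^M$. The map $a\mapsto\beta_a$ is continuous from $\ell^1$ to $C^\infty(X)$. Given an analytic metric $h_0$, let $h=h_0e^{-\beta_a}$ with $a$ small.

*Analyticity off $E$.* Let $p\notin E$. On a complex ball about $p$ of radius $\ell=c\,d(p,E)$, the holomorphic extension of $|x-q_j|^2$ equals $|p-q_j|^2(1+O(c))$. For small $c$ it therefore takes values in the sector. So $\beta_a$ extends holomorphically to this ball, with derivatives up to order three bounded independently of $p$. In particular $h$ is analytic off $E$, and satisfies (Exp) by the implication just proved.

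*The Gaussian bound.* By Lemma 1, each $p\notin E$ has $\eta$-charts of every scale $r\le c'd(p,E)$, with $c'$ independent of $p$. Suppose $E$ is uniformly disconnected. Take $\delta=d(x,y)$, $\varepsilon=\kappa\delta$, and $r$ a small fixed multiple of $\varepsilon$. When $k\delta^2$ is large, Lemmas 3(a) and 4 give
$$\big(k^{-n}|B_k(x,y)|\big)^2\le C(k\delta^2)^{(n-1)/2}e^{-ck\delta^2}.$$
When $k\delta^2$ is bounded, use $|B_k|\le Ck^n$. This proves (Gauss).

*Failure of Gevrey regularity.* Fix a chart at each $q_j$. For large integers $l$, consider the set of $a\in\ell^1$ such that
$$|\partial^\alpha\beta_a|\le l^{|\alpha|+1}(\alpha!)^l\quad\text{on }\mathbb B(q_j,1/l)\text{, for all }\alpha.$$
This set is closed. If it had an interior point, varying $a_j$ would show that $F(|x-q_j|^2)$ is Gevrey near $q_j$. This function is flat at $q_j$, so Taylor's formula would make it $O(\exp(-|x-q_j|^{-b}))$ for some $b>0$, which is false. By Baire's theorem, there are arbitrarily small $a$ outside all these sets. For such $a$, the metric $h$ is in no Gevrey class near any point of $E$.

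Since analytic metrics $h_0$ are dense, the theorem follows. ∎

## 5. Lower bounds by repeated scattering

### Function spaces and cutoffs

Choose compact coordinate balls $K_\nu$ in the atlas whose interiors cover $X$. For $s>1$ and $R\ge1$, let $\mathcal G^s$ be the closure of the real analytic functions in the norm
$$\max_\nu\sum_\alpha R^{-|\alpha|}(\alpha!)^{-s}\sup_{K_\nu}|\partial^\alpha\beta|.$$
By Leibniz's rule this is a Banach algebra.

The function $\vartheta(t)=\exp(-t^{-1/(s-1)})$, extended by zero to $t\le0$, satisfies $|\vartheta^{(j)}|\le C^{j+1}(j!)^s$ on $\mathbb R$. Its Gaussian mollifications $\vartheta_\epsilon$ are entire and, with a larger $C$, satisfy $|(\vartheta_\epsilon-\vartheta)^{(j)}|\le\epsilon C^{j+1}(j!)^s$. Gevrey bounds are preserved under composition with analytic maps, by Faà di Bruno's formula (see [CNR, §3]). We can therefore fix $R$ so large that the functions $\vartheta(a\pm x_i)$, for $a\in\mathbb R$ and $1\le i\le M$, form a bounded subset of $\mathcal G^s$.

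We treat two cases together. Let $\|\cdot\|$ be the norm of the space $\mathcal F$ below, and put $\rho=\sqrt{N/k}$.

| $\mathcal F$ | $N$ | $k\rho$ |
|---|---|---|
| $C^m$, $m\ge2$ | $m\log k$ | $\sqrt{mk\log k}$ |
| $\mathcal G^s$ | $k^{1/(2s-1)}$ | $k^{s/(2s-1)}$ |

For large $k$ and each $p\in X$ there is a smooth $\zeta_p\ge0$, supported in $\mathbb B(p,C\rho)$ and at least $e^{-CN}$ on $\mathbb B(p,\rho/C)$, with the following property. If $G$ is real analytic on $X$ and $|\partial^\alpha G|\le\alpha!\rho^{-|\alpha|}$ on $\operatorname{supp}\zeta_p$ in each $K_\nu$, then
$$\zeta_pG\in\mathcal F,\qquad\|\zeta_pG\|\le e^{CN}.\tag{6}$$
Here $C$ does not depend on $m$.

For $C^m$, rescale a fixed bump function. The norm in (6) is then at most $C_m\rho^{-m}\le e^N$ for large $k$. For $\mathcal G^s$, take
$$\zeta_p(x)=\prod_{i=1}^M\vartheta(\rho+x_i-p_i)\,\vartheta(\rho-x_i+p_i).$$
The claims follow from $\rho^{-1}=N^{s-1}$, Leibniz's rule, and $\sum_j(N^j/j!)^{s-1}\le Ce^{CN}$.

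### The main construction

**Proposition 5.** *Let $d$ be any smooth Riemannian distance on $X$. There is $C$, independent of $m$, with the following property. For every analytic $h_0\in\mathcal P$, all $x,y\in X$ and all sufficiently large $k$, there are a smooth real $\beta\in\mathcal F$ and a point $p$ such that*
$$\|\beta\|\le k^{-2},\qquad d(p,x)\le C\rho,\qquad\operatorname{supp}\beta\subset\mathbb B\big(x,d(x,y)+C\rho\big),$$
*and the Bergman kernel of $h_0e^{-\beta}$ satisfies $|B_k(p,y)|\ge\frac12e^{-Ck\rho\,d(x,y)}$.*

*Proof.* Let $D\ge1$ be a constant to be chosen, and put $\Lambda=e^{D^2N}\ge k^{D^2}$. Constants called $C$ or $C_1$ may depend on $\Gamma$, $d$ and $s$, but not on $D$, $m$, $k$ or $h_0$. The constants in $O(\cdot)$ and the threshold for $k$ may also depend on $D$, $m$ and $h_0$. For large $k$, a factor $O(k^C)$ is absorbed into $\Lambda^{C+1}$.

Pointwise inner products $(\cdot,\cdot)$, as well as $dV$, $\Pi$ and $e_z$, refer to $h_0$.

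**Step 1: first variation.** The inner product of $h_0e^{-\beta}$ is $\langle u,u'\rangle_\beta=\int(u,u')W_\beta\,dV$, where
$$W_\beta=e^{-k\beta}\,\frac{(\omega_{h_0}+\frac i2\partial\bar\partial\beta)^n}{\omega_{h_0}^n}.$$
Let $\Delta=\sum\phi^{i\bar j}\partial_i\partial_{\bar j}$, which is symmetric with respect to $dV$. If the volume form is fixed, take instead $W_\beta=e^{-k\beta}$ and $\Delta=0$.

The reproducing section at $z$ for this inner product is $e_z^\beta=(\Pi W_\beta\Pi)^{-1}e_z$. Suppose $\|\beta\|,\|\beta+\gamma\|\le\tau\le k^{-2}$. Then $W_\beta=1+O(k\tau)$, so a Neumann series and (1) give
$$\sup|e_z^\beta-e_z|=O(k^{n+1}\tau),$$
and likewise for $\beta+\gamma$. Also
$$W_{\beta+\gamma}-W_\beta=(\Delta-k)\gamma+O(k^2\tau\|\gamma\|),$$
and this difference vanishes off $\operatorname{supp}\gamma$.

Put $f=e_y^\beta$ and $\tilde f=e_y^{\beta+\gamma}$. The reproducing properties give $f(z)=\langle f,e_z^{\beta+\gamma}\rangle_{\beta+\gamma}$ and $\tilde f(z)=\langle f,e_z^{\beta+\gamma}\rangle_\beta$. Subtracting, and writing $H_z=(\Delta-k)(f,e_z)$, we obtain
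$$f(z)-\tilde f(z)=\int\gamma H_z\,dV+O\Big(k^{n+2}\tau\|\gamma\|\sup_{\operatorname{supp}\gamma}|f|\Big).\tag{7}$$

**Step 2: choosing the next point.** Define
$$\mathcal M(\beta)=\max_{q\in X}|e_y^\beta(q)|\,\Lambda^{-d(q,x)/\rho}.$$
Let $p$ be a maximum point and $S=|f(p)|>0$. Then
$$|f(q)|\le S\,\Lambda^{(d(q,x)-d(p,x))/\rho}\qquad(q\in X).\tag{8}$$
Suppose $d(p,x)>D\rho$. We claim that some $z$ satisfies
$$d(z,x)\le d(p,x)-D\rho/2,\qquad|H_z(p)|\ge\Lambda^{-C}S.\tag{9}$$

Use the frame and the undilated coordinates at $p$ from Lemma 1. Let $z_0$ lie at distance $D\rho$ from $p$ on a minimizing geodesic to $x$. For $1\le j\le n$, obtain $z_j$ by adding $cD\rho$ to the $j$th coordinate of $z_0$. For small $c=c(\Gamma,d)$, every $z_j$ satisfies the first inequality in (9).

Since $h_0$ is analytic, Lemma 3(b) applies at a scale independent of $p$ and $k$. Together with Cauchy's estimate for $b$, it gives
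$$|e_{z_j}(p)|\ge\Lambda^{-C},\qquad\xi_j:=\frac{\nabla e_{z_j}(p)}{e_{z_j}(p)}=k\bar z_j+O(1+k\rho^2)=k\bar z_j+o(k\rho),$$
where $\nabla$ is the Chern connection. If $\Delta=0$, this already proves (9).

Otherwise, use the identity $\Delta(u,u')=(\nabla u,\nabla u')-nk(u,u')$ for holomorphic sections. With $\xi=\nabla f(p)/f(p)$ it gives
$$H_{z_j}(p)=(f,e_{z_j})(p)\,\big[\xi\cdot\bar\xi_j-(n+1)k\big].$$
The vectors $(\xi_j-\xi_0)/(ckD\rho)$ tend to the standard basis, and $|\xi_0|\le CkD\rho$. So there are $t_0,\dots,t_n\in\mathbb C$ with $\sum t_j=1$, $\sum t_j\xi_j=0$ and $|t_j|\le C$. The brackets, summed with coefficients $\bar t_j$, give $-(n+1)k$. One of them therefore has modulus at least $k/C$. This proves (9).

**Step 3: adding a scatterer.** Let $q\in\operatorname{supp}\zeta_p$, and normalize the frame at $q$ as in (3). The function $(f,e_z)$ has the holomorphic extension
$$f(w)\,\overline{e_z(\bar\theta)}\,e^{-k\Psi(w,\theta)}.$$
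On a complex ball of radius $C\rho$ about $q$ we have $k|\Psi|\le CN$. By (8), the extension is bounded there by $\Lambda^CS$. Since $\Delta$ has analytic coefficients, Cauchy's estimates give
$$|\partial^\alpha H_z|\le\Lambda^CS\,\alpha!\,\rho^{-|\alpha|}\quad\text{on }\operatorname{supp}\zeta_p.\tag{10}$$

Put $G=S^{-1}\operatorname{Re}(e^{it}H_z)$, with $t$ chosen so that $e^{it}H_z(p)>0$. By (9) and (10), $G\ge\Lambda^{-C}$ on a ball of radius $\Lambda^{-C}$ about $p$. Using (6), we find $C_1\ge n$, independent of $D$ and $\tau$, such that
$$\|\zeta_pG\|\le\Lambda^{C_1},\qquad\int\zeta_pG^2\,dV\ge\Lambda^{-C_1}.$$
By (8) we may also arrange that the error in (7) is at most $\Lambda^{C_1}\tau\|\gamma\|S$ whenever $\operatorname{supp}\gamma\subset\operatorname{supp}\zeta_p$.

Now fix
$$D=20C_1,\qquad\tau=\Lambda^{-4C_1},\qquad\gamma=\Lambda^{-6C_1}\zeta_pG.$$
Then $\|\gamma\|\le\Lambda^{-5C_1}\le\tau/\Lambda$. Assume $\|\beta\|\le\tau/2$, so that (7) applies. Its main term has modulus at least $\Lambda^{-7C_1}S$, and its error is at most $\Lambda^{-8C_1}S$. By (8) and (9), $|f(z)|\le\Lambda^{-10C_1}S$. Hence $|\tilde f(z)|\ge\Lambda^{-8C_1}S$, and so
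$$\mathcal M(\beta+\gamma)\ge\Lambda^{D/2-8C_1}\mathcal M(\beta)\ge\Lambda\,\mathcal M(\beta).\tag{11}$$

**Step 4: iteration.** Start with $\beta=0$. Replace $\beta$ by $\beta+\gamma$ as long as the chosen maximum point satisfies $d(p,x)>D\rho$.

Lemma 3(b) gives $|e_y(y)|\ge1$, so $\mathcal M(0)\ge\Lambda^{-d(x,y)/\rho}$. While $\|\beta\|\le\tau$, we have $\mathcal M(\beta)\le\sup|e_y^\beta|=O(k^n)\le\Lambda$. By (11), the process stops after at most $1+d(x,y)/\rho$ steps. This number is less than $\Lambda/2$, so the assumption $\|\beta\|\le\tau/2$ holds throughout.

At every stage,
$$\Lambda^{-d(x,y)/\rho}\le\mathcal M(\beta)\le\Lambda^{1-d(p,x)/\rho}.$$
Thus $d(p,x)\le d(x,y)+\rho$, which gives the assertion on supports. At the last stage $d(p,x)\le D\rho$ and
$$|e_y^\beta(p)|\ge\mathcal M(0)\ge e^{-D^2k\rho\,d(x,y)}.$$
Measuring the kernel with $h_0e^{-\beta}$ instead of $h_0$ changes it by a factor $1+O(1/k)$. ∎

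## 6. Completion of the proofs

For fixed $k$, the function $|B_k|$ depends continuously on the metric in the $C^2$ topology, because $B_k$ is obtained by inverting a finite Gram matrix.

**Proof of Theorem C.** Let $a_k$ be the rate in question. In (b) and (c), take its constant larger than $C\operatorname{diam}X$, with $C$ from Proposition 5. For $U,V$ in a countable base of nonempty open sets and $j\in\mathbb N$, consider the metrics for which
$$\sup_{U\times V}|B_k|>e^{-a_k}\quad\text{for some }k\ge j.$$
They form an open set. Proposition 5, with $x\in U$ and $y\in V$, shows that its closure contains every analytic metric of the space under consideration. In case (a), apply the proposition with $m$ arbitrary and $\Gamma$ adapted to $h_0$, and use $A_k\to\infty$. Analytic metrics are dense in each of the three spaces, so Baire's theorem finishes the proof. ∎

**Proof of Theorem A, (2)⇒(1).** Suppose $E$ contains a compact connected set $Z$ with two distinct points $x,y$. Starting from $h_0=h_*$, we construct analytic metrics $h_j=h_{j-1}e^{-\beta_j}$, integers $k_j\to\infty$ and points $p_j\to x$ such that the kernel of $h_j$ satisfies
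$$|B_{k_j}(p_j,y)|>\exp(-k_j^{2/3}).\tag{12}$$

Let $\Omega_j$ be the $1/j$-neighborhood of $Z$ in $X$, for the Riemannian metric induced from $\mathbb R^M$. It is open and connected, so it contains a smooth path from $x$ to $y$. Multiply the Riemannian metric by a function equal to $1$ on this path and very large outside a small neighborhood of it. For the new distance $d_j$, the ball about $x$ of radius $d_j(x,y)+1$ lies in $\Omega_j$.

Apply Proposition 5 to $h_{j-1}$ and $d_j$, with $m=j+2$ and a suitable $\Gamma$. For large $k_j$ we obtain $p_j$ within $1/j$ of $x$ and a smooth $\beta$ supported in $\Omega_j$, such that $h_{j-1}e^{-\beta}$ satisfies (12). The $C^{j+2}$ norm of $\beta$ is as small as we wish.

We now use Whitney's approximation argument. Extend $\beta$ to a smooth function on $\mathbb R^M$ supported within $2/j$ of $Z$, and convolve it with a Gaussian of small variance. As the variance tends to zero, the resulting entire functions converge to $\beta$ in $C^\infty(X)$. They also converge uniformly to zero on
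$$Z_j=\{u+iv\in\mathbb C^M:\ \operatorname{dist}(u,Z)\ge4/j,\ |v|\le\operatorname{dist}(u,Z)/4\},$$
because there $|u-t|^2-|v|^2\ge3/j^2$ for all $t$ in the support. So we can choose an entire $\beta_j$, real on $\mathbb R^M$, for which (12) holds and $|\beta_j|\le2^{-j}$ on $Z_j$.

Positivity and each inequality (12) are open conditions in $C^2$. Choose the norms $\|\beta_j\|_{C^{j+2}(X)}\le2^{-j}$ successively so small that all these conditions persist for the smooth limit $h=h_*e^{-\sum\beta_j}$. The series converges locally uniformly on $\{|v|<\operatorname{dist}(u,Z)/4\}$, which is a complex neighborhood of $X\setminus Z$. Thus $h$ is analytic on $X\setminus E$, and by (12) it fails (Exp). ∎

**Remark.** Theorem A characterizes sets, not individual metrics. For example, the product of a metric from Theorem B with an analytic metric satisfies (Exp), although its non-analytic locus contains a submanifold of positive dimension. I do not know whether (Exp) forces analyticity on a dense open set.

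## References

[BBS] R. Berman, B. Berndtsson, J. Sjöstrand, *A direct approach to Bergman kernel asymptotics for positive line bundles*, Ark. Mat. 46 (2008).

[C1] M. Christ, *Slow off-diagonal decay for Szegő kernels associated to smooth Hermitian line bundles*, Contemp. Math. 320 (2003), 77–89.

[C2] M. Christ, *Upper bounds for Bergman kernels associated to positive line bundles with smooth Hermitian metrics*, arXiv:1308.0062.

[C3] M. Christ, *Off-diagonal decay of Bergman kernels: On a conjecture of Zelditch*, arXiv:1308.5644.

[CNR] E. Cordero, F. Nicola, L. Rodino, *Exponentially sparse representations of Fourier integral operators*, Rev. Mat. Iberoam. 31 (2015).

[D] A. Deleporte, *Toeplitz operators with analytic symbols*, J. Geom. Anal. 31 (2021).

[DS] G. David, S. Semmes, *Fractured Fractals and Broken Dreams*, Oxford University Press, 1997.

[HX] H. Hezari, H. Xu, *Quantitative upper bounds for Bergman kernels associated to smooth Kähler potentials*, arXiv:1807.00204.

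[MM] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Progress in Mathematics 254, Birkhäuser, 2007.

[RSV] O. Rouby, J. Sjöstrand, S. Vũ Ngọc, *Analytic Bergman operators in the semiclassical limit*, arXiv:1808.00199.

[Sj] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).

[Z] S. Zelditch, *Off-diagonal decay of toric Bergman kernels*, arXiv:1603.08281.
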